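# Negative derivations, biquotients, and obstructions to nonnegative curvature

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $C$ be a closed simply connected manifold and $T$ a torus. A vector bundle $\xi$ over $C\times T$ *virtually comes from $C$* if, after a finite cover of $T$, it is pulled back from $C$. Suppose the total space of $\xi$ has a complete metric with $\sec\ge0$. Belegradek and Kapovitch [BK] proved that $\xi$ virtually comes from $C$ in each of these cases:

- $\xi$ has rank two;
- $\xi$ has rank at most four and $C=G/\!/H$ is a biquotient with $H$ semisimple;
- $H^*(C;\mathbb Q)$ has no nonzero derivation of negative degree (see also [Pan]).

Halperin's conjecture predicts the last condition for every rationally elliptic $C$ with $\chi(C)>0$. It is known for homogeneous spaces [ST], Kähler manifolds [Me], algebras with at most three generators [Ch], reduced complete intersections [PP], relations of large degree [CYZ], dimensions up to $20$ [KW], and Jacobian algebras [CLYZ, Ma]. It is also closed under fibrations [Mar].

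Problem 13.1 of [BK] asks for the conjecture for biquotients, and notes that it is unknown even for $Sp(1)\backslash Sp(n)/SU(n)$. I know of no later solution. We solve the problem apart from one configuration.

**Theorem A.** *Let $C=G/\!/H$ be a simply connected biquotient of compact Lie groups with $\chi(C)>0$.*

1. *$H^*(C;\mathbb Q)$ has no nonzero derivation of negative degree if any one of the following holds:*
   - *(i) $\mathfrak h$ has no ideal isomorphic to $\mathfrak{sp}(2)$;*
   - *(ii) $\mathfrak g$ has no ideal $\mathfrak{so}(2n+1)$ or $\mathfrak{sp}(n)$ with $n\ge3$;*
   - *(iii) $G$ is simple.*
2. *For all $G$ and $H$, every derivation of negative degree vanishes on $H^2\oplus H^4$, and every derivation of degree at most $-6$ is zero.*

By [BK, Propositions 3.3 and 4.1], a nonnegatively curved bundle of rank $k$ virtually comes from $C$ if all negative derivations vanish in the degrees of the generators of $H^*(BSO(k);\mathbb Q)$. This gives the geometric result.

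**Theorem B.** *Let $C$ be as in Theorem A, and let $\xi$ be a vector bundle over $C\times T$ whose total space has a complete metric with $\sec\ge0$. If one of (i)–(iii) holds, then $\xi$ virtually comes from $C$, whatever its rank. If $\xi$ has rank at most four, the same holds for all $G$ and $H$.*

Remark 7.5 of [BK] asks whether semisimplicity of $H$ can be dropped in rank at most four. By Theorem B it can when $\chi(C)>0$. In general it cannot.

**Theorem C.** *There are a simply connected biquotient $C^{16}$ and a rank three bundle $\xi$ over $C\times T^2$ whose total space has a complete metric with $\sec\ge0$, such that no $\xi\oplus\mathbb R^m$ virtually comes from $C$.*

This also supplies the stable example sought in [BK, §13.4].

I do not settle Problem 13.1 for derivations of degrees $-2$ and $-4$ when (i), (ii) and (iii) all fail. These hypotheses are used only in Lemma 5.3.

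The proof of Theorem A filters the cohomology by that of torus quotients of single simple factors of $G$. Section 3 describes these quotients, and Section 4 treats $H^4$. Section 5 uses freeness of the action to order the factors. Section 6 then treats all generators except certain Euler classes, which are handled in Section 7.

## 2. Algebraic setting

We use real coefficients. *Weight* means half the cohomological degree. All derivations are homogeneous of negative weight.

Let $\mathfrak g=\bigoplus\mathfrak g_i$ be compact semisimple, with simple factors $\mathfrak g_i$ of rank $r_i$. Let $\mathfrak s=\bigoplus\mathfrak s_i$ be a Cartan subalgebra, $W=\prod W_i$ the Weyl group, and $Q$ the coroot lattice. Let $\mathfrak h$ be a compact Lie algebra with Cartan subalgebra $\mathfrak t$.

A **system** is a pair of homomorphisms $a,b:\mathfrak h\to\mathfrak g$ carrying $\mathfrak t$ into $\mathfrak s$, such that for some lattice $\Lambda\subset\mathfrak t$
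$$a-wb:\Lambda\to Q\quad\text{is an isomorphism for every }w\in W.$$
Its **algebra** is $R=S/I$, where $S=\mathbb R[\mathfrak t]^{W_{\mathfrak h}}$. The ideal $I$ is generated by the **relations** $p\circ a_i-p\circ b_i$, with $p$ a basic invariant of $W_i$. Their only common complex zero is $0$, so they form a regular sequence. We may interchange $a_i$ and $b_i$ for any single $i$.

The cohomology of $C$ in Theorem A is such an algebra. Indeed, $\operatorname{rank}G=\operatorname{rank}H$ by [Si], and we may take both groups connected. A maximal torus of $H$ acts freely on each component of the normalizer of a maximal torus of $G$. So each $a-wb$ is an isomorphism of cocharacter lattices. Since $1-w$ maps cocharacters into $Q$, the preimage of $Q$ does not depend on $w$. The presentation $S/I$ follows from the pure model [BK, Proposition 7.1]. The centre of $\mathfrak g$ contributes linear relations, which only shrink the centre of $\mathfrak h$.

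For a set $J$ of factors and $w\in W$, the space $\bigcap_{i\notin J}\ker(a_i-w_ib_i)\subset\mathfrak t$ carries a system for $\bigoplus_J\mathfrak g_i$ with abelian $\mathfrak h$. When $J=\{i\}$ we call it a **piece** $P_i^w$ of the factor $i$. For each $w$ we have $\mathfrak t=\bigoplus_iP_i^w$.

We use two tools throughout.

**(T1) Exterior powers.** The $W_i$-modules $\bigwedge^k\mathfrak s_i$ are absolutely irreducible and pairwise inequivalent (Steinberg; see [Bo, V, §2, Ex. 3]). Hence the tuples $(\bigwedge^kw)_k$ span $\bigoplus_k\operatorname{End}(\bigwedge^k\mathfrak s_i)$. So an expression in $u\in\prod\operatorname{End}(\mathfrak s_i)$ that is linear in the minors of each $u_i$ and vanishes on $W$ vanishes identically.

**(T2) Leading terms.** Let $O$ be a graded Cohen–Macaulay algebra of dimension $r_i$ over $\mathbb R[\mathfrak s_i\oplus\mathfrak s_i]$. Suppose its quotient by the relations of $\mathfrak g_i$ is finite dimensional. Then that quotient is filtered by ideals generated by elements of $\mathbb R[\mathfrak s_i\oplus\mathfrak s_i]$. The successive quotients are the algebras $O/(a_i-wb_i)$, $w\in W_i$, with weights shifted upward.

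To see this, tensor $O$ with the Bruhat filtration of the equivariant cohomology of the flag manifold. The successive quotients of that filtration are the coordinate rings of the graphs of the elements $w$. Tensoring is exact because the equations of each graph form a regular sequence on $O$.

Given a nonzero derivation into such a filtered module, take the smallest term containing its image and project to the corresponding quotient. The result, its *leading term*, is a nonzero derivation of the same or lower weight. It kills everything that the original derivation kills.

## 3. Pieces

This section concerns systems with $\mathfrak g$ simple and $\mathfrak h=\mathfrak t$. Proposition 3.2 is a form of Eschenburg's classification [E]. We give a short proof, whose parity statement is needed later.

**Lemma 3.1.** *Let $\Psi$ be an irreducible simply laced root system of rank at least two, with roots of square length $2$. Let $N$ be an endomorphism such that $(\alpha,N\beta)\in\mathbb Z$ for all roots, and $\delta(w):=\det(1+N-wN)=\pm1$ for all $w\in W(\Psi)$. Call $N$ even if all $(\alpha,N\beta)$ are even. Then $N$ or $1+N$ is even, and the even one has rank at most one.*

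*Proof.* Suppose two integral linear forms have even product on every root. Then one of them is even. Otherwise take a shortest path in the Dynkin diagram from a root where the first is odd to one where the second is odd; both are odd on the sum of the path.

For roots $\alpha,\beta$,
$$\pm1=\det\big(s_\alpha(1+N)-s_\beta N\big)=\det\begin{pmatrix}1-(\alpha,(1+N)\alpha)&-(\alpha,(1+N)\beta)\\(\beta,N\alpha)&1+(\beta,N\beta)\end{pmatrix}.$$
The diagonal entries are $-\delta(s_\alpha)$ and $\delta(s_\beta)$. So $(\alpha,(1+N)\beta)(\beta,N\alpha)$ is even. Applying the first paragraph in $\alpha$ and then in $\beta$ shows that $N$ or $1+N$ is even. Replacing $N$ by $-1-N$ if necessary, assume $N$ is even.

The map $1+N-wN$ is an automorphism of the root lattice, so $N_w=wN(1+N-wN)^{-1}$ is even. Let $N'$ be its compression to the plane of an $A_2$ subsystem. Then
$$\tfrac16\sum_{\sigma\in W(A_2)}\operatorname{sgn}(\sigma)\,\delta(\sigma w)=\delta(w)\det N'\in\tfrac43\mathbb Z .$$
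The left side has absolute value at most one, so it is zero.

Write $\det(1+N-uN)=\sum_k\operatorname{tr}(C_k\bigwedge^ku)$. By (T1), $C_k$ kills the sign component of $\bigwedge^k$ for every $A_2$ subsystem. For $k\ge2$ these components span $\bigwedge^k$, by irreducibility. So the determinant has degree at most one in $u$. That degree is the rank of $N$. ∎

Write $q=a(y)$ and $f=b(y)$ for $y\in\mathfrak t$. If $b$ has rank one, write $f=x\mu$, with $x$ a linear form and $\mu\in\mathfrak s$. Then $(q,x)$ embeds $\mathfrak t$ as a hyperplane $\nu(q)=cx$, with $0\ne\nu\in\mathfrak s^*$. Let $\varepsilon_l$ denote the standard basis vectors.

**Proposition 3.2.** *Suppose $\mathfrak g$ has rank at least three or type $G_2$. After possibly interchanging $a$ and $b$, either $b=0$ (**type 0**), or $\mathfrak g$ is classical, $b$ has rank one, and in standard coordinates one of the following holds.*

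- ***Type I:** $\mu=\varepsilon_m$, $\nu=(\pm1,\dots,\pm1)$, and the hyperplane is $\sum\pm q_l=0$.*
- ***Type II:** $\mu=(\pm1,\dots,\pm1)$, $\nu=\varepsilon_l$, and the hyperplane is $q_l=0$.*

*For $\mathfrak{so}(8)$ the coordinates are chosen using triality, and we can always arrange type II. For $\mathfrak{su}(n)$ the signs are not all equal, and $q,f$ are shifted by a common multiple of $(1,\dots,1)$, so that $\sum q_l=\sum f_l$ replaces tracelessness.*

*Proof.* Identify $\Lambda$ with $Q$ by $a-b$, so that $b=N$ and $a=1+N$. The inclusion $(1-s_\alpha)NQ\subset Q$ gives $\alpha(NQ)\subset\mathbb Z$. Apply Lemma 3.1 to the root system itself, or to $D_n\subset B_n,C_n$, or $D_4\subset F_4$, or $A_2\subset G_2$. So we may assume $b$ has rank one.

Now $\det(a-wb)$ is proportional to $c-\nu(w\mu)$. Thus $\nu(w\mu)$ takes exactly two values $c_1,c_2$, with midpoint $c$.

Exceptional groups have no basic invariant of weight $3$ or $4$. For them, the $W$-average of $(\nu-c_1)^2(\nu-c_2)^2$ is a function of the norm. It would vanish on the whole sphere through $\mu$, which is impossible.

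For $\mathfrak{su}(n)$, three distinct entries in $\mu$ or $\nu$ give three values. So each has two distinct entries, with multiplicities $(j,n-j)$ and $(k,n-k)$. The number of values is then $1+\min(j,n-j,k,n-k)$, which gives the claim.

In the other classical cases, suppose first that all sign changes are available. Then one of $\mu,\nu$ has a single nonzero entry, and the entries of the other have equal absolute values.

There remains $D_n$, $n\ge4$, with no zero entries. Change signs so that all terms $\nu_l\mu_l$ are positive, except possibly a last one of least absolute value. Negating terms $1,2$ and then terms $3,4$ gives three values, unless $n=4$ and terms $3,4$ cancel. Since this applies to every ordering, $\mu$ and $\nu$ are proportional to sign vectors of opposite parity. Triality gives type II. ∎

Let $h$ be the Coxeter number, the largest weight of a basic invariant. Let $\Gamma\subset\mathfrak t_{\mathbb C}$ be the curve defined by all relations except the one of weight $h$. The use of such a curve goes back to [PP].

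**Lemma 3.3.** *In the situation of Proposition 3.2, at a nonzero point of $\Gamma$ the element $q$ is regular, with two exceptions in type II:*

- *for $\mathfrak{su}(n)$, one pair of coordinates may coincide, with common value $-\frac1n\sum f_l$;*
- *for $\mathfrak{so}(2n+1)$ and $\mathfrak{sp}(n)$, the $q_l^2$ are distinct and exactly one is zero.*

*For $\mathfrak{so}(2n)$ in types 0 and II, $\prod(z-q_l^2)=z^n+\theta z$ with $\theta\ne0$.*

*Proof.* The omitted relation has a nonzero value at the point; up to sign, call it $\theta$. Type 0 is Kostant's theorem [Ko]: a nonzero vector killed by all basic invariants except the last is regular.

In type I, the $q_l$ (for $\mathfrak{su}(n)$) or the $q_l^2$ (otherwise) are the roots of a polynomial $z^{d-1}(z-y)+\theta$ with $d\ge3$. For $\mathfrak{so}(2n)$ there is one further coordinate, equal to zero. Suppose there is a multiple root. Rescale it to $1$, so that the polynomial is proportional to
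$$(d-1)z^d-dz^{d-1}+1 .$$
For a prime $p\mid d-1$, the Newton polygon shows that one root has strictly larger $p$-adic absolute value than all the others. This contradicts $\sum\pm q_l=0$.

In type II for $\mathfrak{su}(n)$, the $q_l$ are the roots of $(z-x)^j(z+x)^{n-j}+\theta$. One root is zero, so $x\ne0$. The only possible multiple root is the simple zero $-\frac1n\sum f_l$ of the derivative.

For $\mathfrak{so}(2n+1)$ and $\mathfrak{sp}(n)$, the $q_l^2$ are the roots of $(z-x^2)^n+\theta$, which are distinct. For $\mathfrak{so}(2n)$, the Pfaffian relation gives $x=0$. ∎

**Lemma 3.4.** *For every simple $\mathfrak g$, no nonzero real linear form vanishes on the zero set $V\subset\mathfrak t_{\mathbb C}$ of the relations of weight at most $h/2$.*

*Proof.* For $A_1$ and $A_2$ there are no such relations.

For $B_2$, failure would mean, up to interchanging sides, that $|ay|^2-|by|^2$ is the square of a linear form. Then $a$ is invertible and $\|ba^{-1}\|\le1$. So $\det(1-wba^{-1})$ is nonnegative and has constant absolute value, hence is constant. By (T1), $b=0$, and the quadric has rank two, a contradiction.

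In the other cases it suffices to show that the complete intersection $V$ is generically reduced, because its ideal is then radical. Each component maps finitely onto the affine space of the remaining relations, so it contains a nonzero point of $\Gamma$. We show that $V$ is smooth at such a point. In type 0 this follows from regularity of $q$.

In types I and II use power sums as invariants; a Pfaffian has weight greater than $h/2$. Restrict a linear dependence among the differentials to $\ker b$. This gives $\psi(q_l)=t\nu_l$ for all $l$, where $t$ is a constant and $\psi$ is a nonconstant polynomial of degree at most $h/2-1$. The polynomial $\psi$ is odd unless $\mathfrak g=\mathfrak{su}(n)$.

By Lemma 3.3, $\psi^2-t^2$ has at least $h$ distinct zeros in type I, and $\psi$ has at least $h-2$ in type II. Both are impossible. ∎

## 4. Weights one and two

Draw an arrow from $i$ to $j$ if $b_j(P_i^1)\ne0$. Call the system **irreducible** if this directed graph is strongly connected.

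If it is not, some nonempty proper set $J$ has no outgoing arrows. The ideal $\mathfrak h'=\bigcap_{i\notin J}(\ker a_i\cap\ker b_i)$ then has Cartan subalgebra $\bigoplus_JP_j^1$. We obtain a base system on $\mathfrak h/\mathfrak h'$, with the factors outside $J$ and algebra $R'$. We also obtain a fibre system on $\mathfrak h'$, with the factors in $J$ and algebra $R''$. The relations of the fibre form a regular sequence, so
$$R\text{ is free over }R',\qquad R/R'_+R=R''. \tag{1}$$

**Lemma 4.1.** *In an irreducible system, the pieces of any one factor span $\mathfrak t$.*

*Proof.* Identify $\mathfrak t$ with $\mathfrak s$ by $a-b$, and write $b=N$. Let a linear form $m$ vanish on all pieces of factor $1$. Apply (T1) to the wedge product of $m$ with the components of the $a_i-u_ib_i$, $i\ne1$. It follows that $m(1+vN)^{-1}\mathfrak s_1=0$ for all small block diagonal $v$ with $v_1=0$.

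Take a shortest path $1,i_1,\dots,i_n$. The term of the power series that is multilinear in $v_{i_1},\dots,v_{i_n}$ is $\pm m\,v_{i_n}N\cdots v_{i_1}N$, since no other ordering is a path from $1$. As $v$ varies, the images of $\mathfrak s_1$ under these products span $\mathfrak s_{i_n}$. So $m=0$. ∎

**Proposition 4.2.** *For every system, every derivation $D$ of $R$ preserves $R_{\ge1}$ and $R_{\ge2}$. In particular, it kills $R_1$ and $R_2$.*

*Proof.* Derivations in characteristic zero preserve the nilradical $R_{\ge1}$. Let $D$ have weight $-\kappa$, let $g$ have weight $\kappa+1$, and put $m=Dg$. We show $m=0$ by induction on the number of factors.

*Reducible case.* Expand $D|_{R'}$ in a homogeneous basis of $R$ over $R'$. The coefficients are derivations of $R'$. By induction, $D$ kills $R'_1$ and preserves $R'_{\ge1}R$ and $R'_{\ge2}R$. Induction applied to $R''$ gives $m\in R'_1$.

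Now $D$ acts linearly on the free $R'/R'_{\ge2}$-module $R/R'_{\ge2}R$. Multiplication by $m$ is the commutator $[D,g]$, so its trace is zero. That trace is $(\dim R'')\,m$.

*Irreducible case.* We estimate the growth of orbits of $D$; related flow arguments appear in [CLYZ, Ma]. Lift $D$ and $g$ to $S$. Let $h$ be the largest Coxeter number of a factor. Let $y$ be a complex point at which all relations of weight at most $h/2$ vanish. Define a homomorphism
$$\varphi:S\to\mathbb C[s],\qquad \varphi(F)=\sum_n(D^nF)(y)\,s^n/n! .$$
If $F$ is a relation of weight $d$, then $D^nF\in I$ vanishes at $y$ once $d-n\kappa\le h/2$. Hence
$$\deg\varphi(F)<\frac{d-h/2}{\kappa}\le\frac d{2\kappa}\le\frac d{\kappa+1}.$$

The element $g$ satisfies an integral equation $g^n+\sum_{j\ge1} c_jg^{n-j}=0$, where $c_j$ is a polynomial in the relations, of weight $j(\kappa+1)$. Thus $\deg\varphi(c_j)<j$, which forces $\varphi(g)$ to be constant. So $m(y)=0$.

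By Lemma 3.4, $m$ vanishes on every piece of a factor with Coxeter number $h$. By Lemma 4.1, $m=0$. ∎

This proves the first assertion of Theorem A(2).

## 5. A minimal counterexample

Suppose a system has a nonzero derivation $D$, and that one of (i)–(iii) holds, or that

(iv) $D$ has weight at most $-3$.

Choose such a system with $\dim\mathfrak g+\dim\mathfrak h$ minimal. The following reductions preserve each hypothesis.

**The system is irreducible.** This is Markl's argument [Mar]. In (1), the coefficients of $D|_{R'}$ vanish by minimality. The leading term of $D$ for the ideals $R'_{\ge j}R$ is then a nonzero derivation of $R''$.

**No $a_i$ or $b_i$ is onto $\mathfrak g_i$** (compare [T]). Suppose $a_i$ maps an ideal $\mathfrak l$ isomorphically onto $\mathfrak g_i$. If $b_i(\mathfrak l)\ne0$, then $b_i=\sigma a_i$ for an automorphism $\sigma$. Some $w\sigma$ preserves a chamber and so fixes a nonzero vector, contradicting surjectivity of $a_i-wb_i$. So $b_i(\mathfrak l)=0$, and the relations of $\mathfrak g_i$ eliminate the invariants of $\mathfrak l$. The subalgebra $\{a_i=b_i\}$ then gives a smaller system with the same algebra.

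**$D$ is nonzero on the invariants of each simple ideal $\mathfrak l\subset\mathfrak h$.** Otherwise $D$ extends under the free base change from these invariants to $\mathbb R[\mathfrak t_{\mathfrak l}]$, where $\mathfrak t_{\mathfrak l}=\mathfrak t\cap\mathfrak l$. This replaces $\mathfrak l$ by $\mathfrak t_{\mathfrak l}$. By Proposition 4.2, every simple ideal therefore has rank at least two, and under (iv) none is $\mathfrak{sp}(2)$.

**For each $i$, $a_i$ or $b_i$ is nonzero on some simple ideal.** Otherwise the components of $a_i,b_i$ lie in $S_1$. By (T2), the leading term of $D$ descends to the algebra of a system without $\mathfrak g_i$.

Consequently each $\mathfrak g_i$ has rank at least three or type $G_2$.

**Lemma 5.1.** *The sides can be named so that $b_i$ has rank at most one on every piece of $i$.*

*Proof.* Changing $w$ by a reflection changes a piece $P$ to a piece $P'$ with $P\cap P'$ of codimension at most one. Suppose $b_i$ has rank at most one on $P$, and $a_i$ has rank at most one on $P'$. The map $(a_i,b_i)$ is injective on $P\cap P'$. By Proposition 3.2 this forces $r_i=3$, with both ranks on $P\cap P'$ equal to one.

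The data of the two pieces then satisfy $\nu(\mu')=0=\nu'(\mu)$. In $A_3=D_3$, $B_3$ and $C_3$, each of these four vectors is proportional to some $\varepsilon_l$ or to some $(\pm1,\pm1,\pm1)$. At least one is of the second kind. Such a vector is orthogonal to no vector of either kind, a contradiction. ∎

Name the sides in this way. Let $A_i,B_i\subset\mathfrak t^*$ be the spans of the components of $a_i,b_i$.

**Lemma 5.2.** *In any system satisfying the conclusion of Lemma 5.1:*

*(a) The factors can be ordered so that $\dim(A_i\cap B_j)\ge2$ implies $i<j$. Also $\dim(A_i\cap A_j)\le2$ for $i\ne j$.*

*(b) If two pieces of $i$ have data $(\mu,\nu)$ and $(\mu',\nu')$, then some piece of $i$ has data $(\mu,\nu')$, up to scalars.*

*(c) If $b_2$ has rank at least two on $P_1^w$, then $b_1$ has rank at most one on $P_1^w\oplus P_2^w$.*

*Proof.* Put $\Delta(u)=\det(a-ub)$. When the other $u_j$ lie in $W_j$, its degree in $u_i$ is the rank of $b_i$ on the corresponding piece. By (T1), $\Delta$ has degree at most one in each $u_i$.

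(a) Expanding $\Delta(1)\ne0$ gives a decomposition
$$\mathfrak t^*=\bigoplus_i(X_i\oplus Y_i),\qquad X_i\subset A_i,\quad Y_i\subset B_i,\quad\dim X_i+\dim Y_i=r_i .$$
Conversely, any such decomposition gives a nonzero term of $\Delta$ of degree $\dim Y_i$ in $u_i$. So always $\dim Y_i\le1$. The codimension of $X_i$ in $A_i$ is at most $\dim Y_i$, which gives the second assertion.

Suppose the relation $\dim(A_i\cap B_j)\ge2$ has a simple cycle, possibly a loop. Put $d=1$ if some $Y_i$ on the cycle is nonzero, and $d=2$ otherwise. At each step of the cycle, move a $d$-dimensional subspace of $X_i\cap B_j$ from $X_i$ to $Y_j$. The new decomposition has some $\dim Y_j=2$, a contradiction.

(b) For generic values of the other $u_j$, the polynomial $\Delta$ is a multiple of $\det(1+(1-u_i)N')$ for some $N'$. The degree bound makes $N'$ of rank at most one. So the linear part of $\Delta$ in $u_i$ is a polynomial matrix of rank at most one. By unique factorization it equals $\mu(u)\otimes\nu(u)$ with polynomial factors.

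By the degree bound, no $u_j$ occurs in both factors. We can therefore choose their arguments independently.

(c) Work on $P_1^w\oplus P_2^w$. Suppose $\phi,\phi'\in B_1$ are independent there. We may assume $\phi'$ vanishes on $P_1^w$.

If $\phi$ does not vanish on $P_1^w$, choose $\psi\in B_2$ independent of it there. Evaluating $\phi,\psi,\phi'$ on two suitable vectors of $P_1^w$ and one of $P_2^w$ gives a nonzero determinant. If $\phi$ does vanish on $P_1^w$, use two forms from $B_2$ and two vectors from each piece.

Label these forms $\phi_s$ and vectors $y_s$ so that forms in $B_i$ are paired with vectors in $P_i^w$. The determinant is the coefficient of $\prod z_s$ in $\det(1+\sum z_s\,y_s\otimes\phi_s)$. This is a specialization of $\Delta$, so $\Delta$ has degree at least two in $u_1$, a contradiction. ∎

**Lemma 5.3.** *Every simple ideal $\mathfrak l\subset\mathfrak h$ has $a_i(\mathfrak l)\ne0$ for some $i$.*

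*Proof.* Suppose $a(\mathfrak l)=0$. Define $N_i=\operatorname{pr}_{\mathfrak l}\circ(a-b)^{-1}\circ b_i$ on $\mathfrak t_{\mathfrak l}$. Then $\sum N_i=-1$.

If $b_i(\mathfrak l)\ne0$, each root $\alpha$ of $\mathfrak l$ equals $\gamma\circ b_i$ for a root $\gamma$ of $\mathfrak g_i$. Hence $N_i$ has rank at most one, which already excludes (iii). Moreover
$$\alpha(N_i\beta^\vee)=\gamma(b_iy)\in\mathbb Z,\qquad y=(a-b)^{-1}b_i\beta^\vee\in\Lambda\cap P_i^1 .$$
Under (ii) these integers are all even, by Lemma 3.1 and Proposition 3.2. But $\alpha(\beta^\vee)=-1$ for some roots of $\mathfrak l$, contradicting $\sum N_i=-1$.

Under (i) or (iv), $\mathfrak l\ne\mathfrak{sp}(2)$, so its root system contains an $A_2$. For $\sigma\in W(A_2)$ choose $w_i\in W_i$ with $w_ib_i=b_i\sigma$. The definition of a system gives $\det(1+(1-\sigma)N_i)=\pm1$.

Apply Lemma 3.1 to the compression $N_i'$ to the $A_2$ plane. If $1+N_i'$ were even, the matrix $(\alpha,N_i'\beta)$ on the simple roots would have odd determinant. This is impossible in rank at most one. So every $N_i'$ is even, again contradicting $\sum N_i'=-1$. ∎

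## 6. All generators except Euler classes

Call a factor $\mathfrak{so}(m)$, $m\ge7$, **special** if in one choice of standard coordinates all its pieces have type 0 or II, and at least one has type II. By Lemma 5.2(b), a factor $\mathfrak{so}(2n+1)$ with a piece of type II is special.

An **Euler ideal** is a simple ideal $\mathfrak l$ whose image under some $a_i$ is a coordinate subalgebra $\mathfrak{so}(2k)$, $k\ge3$, of a special factor. By Lemma 5.2(a), $a_j(\mathfrak l)=0$ for all other $j$. The coordinates $t_1,\dots,t_k$ of $\mathfrak t_{\mathfrak l}$ are among the coordinates of $a_i$. Let $\tau_{\mathfrak l}$ be the reflection of $\mathfrak t$ that changes the sign of $t_1$.

**Lemma 6.1.** *Let $\mathfrak l$ be an Euler ideal with $b_j(\mathfrak l)\ne0$. Then $\mathfrak g_j$ is classical, and it is special if it is orthogonal. Each coordinate of $b_j$ restricts on $\mathfrak t_{\mathfrak l}$ to $0$ or some $\pm t_m$.*

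*Proof.* Label the special factor of $\mathfrak l$ by $1$, and $j$ by $2$. They differ by Lemma 5.2(a). By Lemma 4.1, some piece of factor $2$ has nonzero projection to $\mathfrak t_{\mathfrak l}$. This projection factors through $b_2$, so factor $2$ is classical.

Let $\nu$ be the covector of any piece of factor $2$ that is not of type 0. By Lemma 5.2(b), some piece $P_2^w$ has both covector $\nu$ and nonzero projection to $\mathfrak t_{\mathfrak l}$. Work on $P_1^w\oplus P_2^w$, and write $q=a_1$.

The $t_m$ have rank at least $k-1\ge2$ on $P_1^w$. So $b_1=x\mu_1$ by Lemma 5.2(c). On $P_2^w$ we have $q=xw_1\mu_1$, so $x\ne0$ there. Thus $x$ and the $q_l$ are independent. Their common kernel is $P_2^w\cap\ker b_2$, on which $\nu a_2$ also vanishes.

For $v\in W_2$, the nonzero form $\phi_v=\nu(a_2-vb_2)$ is therefore a combination of $x$ and the $q_l$. It is the equation of the piece $\ker(a_2-vb_2)$ of factor $1$. That factor is special, so $\phi_v$ is a multiple of $x$ or of a single $q_l$.

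For a root $\alpha=t_m\pm t_{m'}$ of $\mathfrak l$, choose $\sigma\in W_2$ with $\sigma b_2=b_2s_\alpha$. Then
$$\phi_{v\sigma}-\phi_v=(\nu vb_2)(\alpha^\vee)\,\alpha .$$
If the right side is nonzero, $\phi_v$ is a multiple of $t_m$ or $t_{m'}$. So for fixed $v$, all such roots share one index. Since $k\ge3$,
$$\nu vb_2|_{\mathfrak t_{\mathfrak l}}\ \text{ is a multiple of a single }t_m,\ \text{ for every }v\in W_2. \tag{2}$$

Suppose $P_2^w$ has type I and factor $2$ is not $\mathfrak{so}(8)$. Choose $y\in P_2^w$ with $b_2y=\mu$ a standard basis vector, and a root $\alpha$ with $\alpha(y)\ne0$. Then $\alpha(y)\,b_2\alpha^\vee=\mu-\sigma\mu$ is proportional to a coroot. By conjugation this holds for all $\alpha$. These coroots are conjugate and include pairs at $60^\circ$, so they have the form $\pm\varepsilon_l\pm\varepsilon_{l'}$.

The roots $t_1\pm t_2$ give two orthogonal coroots of this form. By (2), every Weyl conjugate of the sign vector $\nu$ kills both or neither. Outside $\mathfrak{su}(4)$ and $\mathfrak{so}(8)$, one can choose the signs to kill exactly one. The case $\mathfrak{su}(4)$ is excluded because $b_2$ is not onto. This is a contradiction.

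So $\nu$ is a standard basis vector. By (2), the coordinates of $b_2$ restrict to multiples of single $t_m$. Root strings force these multiples to be $0$ or $\pm1$. For $\mathfrak{so}(8)$ we have $k=3$, and only one of the three eight-dimensional representations has such weights. So the same coordinates serve for all pieces. ∎

Let $S_0\subset S$ be the subring fixed by all the $\tau_{\mathfrak l}$. The ring $S$ is obtained from $S_0$ by adjoining the Euler classes $e_{\mathfrak l}=t_1\cdots t_k$, whose squares lie in $S_0$.

The Weyl group of $\mathfrak l$ is transitive on the $\pm t_m$. So Lemma 6.1 shows that $\tau_{\mathfrak l}$ preserves the multiset of weights of the defining representation, on each side of each classical factor. Hence every relation lies in $S_0$, except possibly the Pfaffian relations of special factors. These have the form
$$\rho_i=g_i'\prod_{\mathfrak l\in E_i'}e_{\mathfrak l}\;-\;g_i\prod_{\mathfrak l\in E_i}e_{\mathfrak l}. \tag{3}$$
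Here $g_i',g_i\in S_0$ are, up to sign, the products of the remaining coordinates of $a_i,b_i$. Indeed, a nonzero Pfaffian negated by $\tau_{\mathfrak l}$ is divisible by every $t_m$.

**Proposition 6.2.** *$D$ kills the image of $S_0$.*

*Proof.* Let $\mathfrak k=a_i(\mathfrak h)$, with Cartan subalgebra $\mathfrak t_{\mathfrak k}=a_i(\mathfrak t)$. Let $\widehat W_{\mathfrak k}$ be generated by its Weyl group and the reflections $\tau_{\mathfrak l}$ of its Euler ideals. We show that $D$ kills the polynomial ring $S_{\mathfrak k}=\mathbb R[\mathfrak t_{\mathfrak k}]^{\widehat W_{\mathfrak k}}$, by induction in the order of Lemma 5.2(a). By Lemma 5.3 and Proposition 4.2 this suffices.

Let $\Theta\subset S_{\mathfrak k}$ consist of the elements of weight one or two and the basic invariants of $\mathfrak g_i$. Omit the Pfaffian if $\mathfrak g_i$ is a special $\mathfrak{so}(2n)$.

Then $D$ kills $\Theta$. For weights one and two this is Proposition 4.2. For a basic invariant $p$ in $\Theta$ we have $p\circ a_i=p\circ b_i$ in $R$. The right side lies in $S_0$, and involves only the centre and ideals with $b_i(\mathfrak l)\ne0$. By Lemmas 5.3 and 5.2(a), those ideals were treated earlier.

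Suppose $D|_{S_{\mathfrak k}}\ne0$. Embed $R$ in $\mathbb R[\mathfrak t]/(I)$ and apply (T2) to all other factors. We get a nonzero derivation $\partial$ from $S_{\mathfrak k}$ to the algebra of a piece of $i$, killing $\Theta$.

Let $h$ be the Coxeter number of $\mathfrak g_i$. The generators of $S_{\mathfrak k}$ have weight at most $h$. Indeed, the Weyl invariants of $\mathfrak k$ are finite over those of $\mathfrak g_i$, and each $e_{\mathfrak l}^2$ has weight $2k\le h$. So the values of $\partial$ on the generators and on $\Theta$ have weight less than $h$. Hence $\partial$ lifts to a derivation into the coordinate ring of $\Gamma$ that still kills $\Theta$.

The curve $\Gamma$ is Cohen–Macaulay, so a function that is zero in the local rings of all its nonzero points is zero. By Nakayama's lemma, the following claim therefore gives the contradiction $\partial=0$.

*Claim. At the image of each nonzero point of $\Gamma$, the functions in $\Theta$ define an immersion of $\mathfrak t_{\mathfrak k,\mathbb C}/\widehat W_{\mathfrak k}$.*

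Let $\widehat W=W(B_n)$ for a special $\mathfrak{so}(2n)$, and $\widehat W=W_i$ otherwise. Then $\Theta$ contains all basic invariants of $\widehat W$, except $p_n=\prod q_l^2$ in the first case. If $q$ has trivial stabilizer in $\widehat W$, we are not in the first case, and the claim is immediate.

Otherwise, by Lemma 3.3, the stabilizer is generated by one reflection $s$. It reflects along $\gamma=\varepsilon_l-\varepsilon_{l'}$ for $\mathfrak{su}(n)$, and along $\gamma=\varepsilon_l$ in the other cases. The differentials of the invariants of $\widehat W$ have common kernel $\mathbb C\gamma$ at $q$. Since $b_i$ has rank at most one on the piece, $\mathfrak k$ has corank at most one. There are three cases.

*Corank one.* The piece has type II, and $\mathfrak t_{\mathfrak k}=\ker\nu$. For $\mathfrak{su}(n)$ this forces $\sum f_l=0$, so the repeated coordinate is the zero coordinate. In every case $\gamma\notin\mathfrak t_{\mathfrak k}$, and the omitted $p_n$, if any, vanishes on $\mathfrak t_{\mathfrak k}$. So $\Theta$ is an immersion on $\mathfrak t_{\mathfrak k,\mathbb C}$ at $q$, and hence on the quotient.

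*Full rank, $s\notin\widehat W_{\mathfrak k}$.* A tangent vector killed by $\Theta$ lifts to $\mathfrak s_{i,\mathbb C}$. The omitted $p_n$ has zero differential at $q$, so the lift is a multiple of $\gamma$. It is killed by the linear invariants, so it lies in the span of the roots of $\mathfrak k$.

Now $\mathfrak k$ is a sum of unitary, orthogonal or symplectic blocks. For $\gamma$ to lie in that span without $s$ lying in the Weyl group, the index $l$ must belong to a block $\mathfrak{so}(2k)$, $k\ge2$. There are no ideals of rank one, so $k\ge3$. The factor is special, so the block is an Euler ideal and $s\in\widehat W_{\mathfrak k}$, contrary to assumption. Thus the tangent vector is zero.

*Full rank, $s\in\widehat W_{\mathfrak k}$.* The invariants of $\widehat W$ are local coordinates on the quotient. Only the special $\mathfrak{so}(2n)$ needs further argument. There $l$ belongs to the block of an Euler ideal, and the $y_m=q_m^2$ are local coordinates.

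Along a tangent vector killed by $\Theta$, only the constant term of $\prod(z-y_m)=z^n+\theta z$ varies, say at rate $c$. Therefore
$$dy_m=\frac{c}{(n-1)\theta}\qquad(m\ne l).$$
The sum of the $y_m$ outside the block belongs to $\Theta$. This sum is nonempty because $a_i$ is not onto. So $c=0$, and the tangent vector is zero. ∎

## 7. Euler classes

By Proposition 6.2, $D$ extends to a nonzero $\mathbb R[\mathfrak t]$-linear derivation of $\mathbb R[\mathfrak t]\otimes_{S_0}R$. We exclude this by a second induction, over the following class.

A **marked system** consists of these data:

- a system with $\mathfrak h=\mathfrak t$;
- an ordered finite set of symbols $e_c$ of weights $k_c\ge3$, each with a list of $k_c$ linear forms, whose product is denoted $\pi_c$;
- for certain *marked* factors $\mathfrak{so}(2n_i)$, sets $E_i'$ and $E_i$ of symbols. Their lists are, up to signs, disjoint proper sublists of the coordinates of $a_i$ and $b_i$ respectively.

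Define $\rho_i$ by (3), so that the substitution $e_c=\pi_c$ gives the Pfaffian relation. We impose two conditions.

1. The sets $E_i'$ are pairwise disjoint, and every symbol of $E_i$ precedes every symbol of $E_i'$.
2. For each substitution $e_c=\pm\pi_c$, change the sign of a coordinate of $b_i$ where needed to make $\rho_i$ the Pfaffian relation. The result is again a system, and all pieces of its marked factors have type 0 or II.

The algebra of a marked system is $\mathbb R[\mathfrak t][e_c]$ modulo the elements $e_c^2-\pi_c^2$ and the relations, with $\rho_i$ in place of each marked Pfaffian relation. It is a finite dimensional complete intersection.

The algebra $\mathbb R[\mathfrak t]\otimes_{S_0}R$ has this form. Condition 1 follows from Lemma 5.2(a). Condition 2 holds because, up to Weyl group elements and simultaneous sign changes on both sides, each substitution gives the original system composed with a product of the $\tau_{\mathfrak l}$.

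**Lemma 7.1.** *Consider a system with $\mathfrak h=\mathfrak t$, all factors $\mathfrak{so}(2n_i)$, and all pieces of type 0 or II. Let $L\subset\mathfrak t^*$. A basis of $L$, together with the power sum relations of weights $2,4,\dots,2r$ of all factors, is a regular sequence in each of these cases:*

*(a) $\dim L=1$ and $r\le n_i-2$ for all $i$;*

*(b) $\dim L=2$ and $2r+3\le n_i$ for all $i$.*

*Proof.* Induct on the number of factors. Suppose that for some $i$, $L$ restricts injectively to $\ker(a_i-wb_i)$ for every $w\in W_i$. The union of these kernels is the zero set of all relations of $i$. By induction and a dimension count, the sequence is regular even after adding all those relations.

Otherwise there are $w\in W$ and nonzero forms $\ell_i\in L$, one for each $i$, such that $\ell_i$ vanishes on $P_j^w$ for $j\ne i$. They are independent, so there are at most $\dim L$ factors.

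*One factor.* In suitable coordinates the relations are $\sum_lm_lz_l^{2j}$, with $m=(1,\dots,1)$ or $m=(-n,1,\dots,1)$. No nonempty subsum of $m$ is zero. At a singular point of the zero set, the $z_l^2$ take fewer than $r$ distinct nonzero values. The Vandermonde determinant then forces $z=0$.

In case (a), the zero set is thus a complete intersection cone of dimension at least two with an isolated singularity. Its ring is normal, hence a domain. This proves (a).

In case (b), suppose the intersection with $\ker L$ has a component of dimension at least $n-r-1$. The differentials of the equations are dependent along it. So at each of its points $(m_l\psi(z_l))_l=\ell$, for some $\ell\in L_{\mathbb C}$ and some nonzero odd polynomial $\psi$ of degree less than $2r$. Each projective class $[\psi:\ell]$ allows only finitely many $z$. Hence $n-r-1\le r+1$, contrary to hypothesis.

*Two factors.* By Lemma 5.2(c), we may assume $b_1$ has rank at most one on $P_2^w$. Restrict to
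$$(P_1^w\cap\ker\ell_1)\oplus(P_2^w\cap\ker\ell_2\cap\ker b_1)\subset\ker L .$$
The relations of factor $1$ depend only on the first summand, and are regular there. Those of factor $2$ are regular on the second summand. So the common zero set has codimension $2r$ in this subspace, and therefore in $\ker L$. ∎

**Proposition 7.2.** *The algebra of a marked system has no nonzero $\mathbb R[\mathfrak t]$-linear derivation of negative weight.*

*Proof.* Take a counterexample $D$ with the smallest total number of symbols and factors.

Suppose $De_c=0$. The filtration by the ideal $(e_c-\pi_c)$ has as quotients the two algebras with $e_c=\pm\pi_c$. The leading term of $D$ gives a smaller counterexample. So $De_c\ne0$ for all $c$.

If $g_i=0$, we may take $E_i$ empty, and likewise for $g_i'$. Condition 2 persists, since signs are immaterial when a coordinate is zero. A factor whose relations contain no symbol can be removed by (T2). So every factor is marked, and
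$$n_i>k:=\min_ck_c .$$

Let $U$ be $\mathbb R[\mathfrak t]$ modulo the power sum relations of weight less than $2k$. Lemma 7.1 gives two facts.

- **(U1)** Nonzero linear forms are nonzerodivisors on $U$.
- **(U2)** If $\ell,\ell'$ are independent linear forms and $\ell'y\in\ell U$ has weight at most $k-2$, then $y\in\ell U$.

In weights below $2k$, the algebra is $U\oplus\bigoplus_cUe_c$ modulo the $\rho_i$ with $n_i<2k$. Such a relation has at most one symbol on each side. Call it an *edge* if it has two symbols, and a *half-edge* if it has one. By condition 1, the edges form a forest on the set of symbols. Let $M$ be $\bigoplus_cUe_c$ modulo the edges.

*Step 1. If $\ell\ne0$ is linear and $\ell v=0$ in $M$ in weight at most $2k-2$, then $v=0$.*

Write $\ell v=\sum y_i\rho_i$ in the free module. The coefficient of each $e_c$ has weight at most $k-2$. If all $y_i\in\ell U$, cancel $\ell$ using (U1).

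Otherwise, the edges with $y_i\notin\ell U$ form a nonempty forest. Choose a path joining two of its leaves. By (U2), at each end the coefficient $g_i$ or $g_i'$ of the leaf has a linear factor proportional to $\ell$. This factor is a coordinate on the side of that edge which contains the leaf.

Choose one form from the list of each interior symbol of the path. A Weyl group element can match any coordinate of $a_i$ with any coordinate of $b_i$, up to sign. On every edge of the path except the first, match the forms selected on its two sides.

On the resulting piece of the first edge, some coordinate of $a_i$ equals a nonzero multiple of some coordinate of $b_i$. In type 0 this is impossible because $a_i$ is an isomorphism. In type II it is impossible because the only linear relation among $q$ and $x$ is $q_l=0$.

*Step 2. There are no half-edges.*

Take one of least weight $n_i$, with symbol $e_c$ and coefficient $g\ne0$. Applying $D$ gives $g\,De_c=0$ in weight less than $n_i$. In those weights the algebra is $U\oplus M$. Since $g$ is a product of nonzero linear forms, (U1) and Step 1 give $De_c=0$, a contradiction.

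*Step 3. Conclusion.*

Take $e_c$ of weight $k$. Then $De_c\in U$, and $D(e_c^2)=0$ gives
$$(De_c)\,e_c=\sum y_i\rho_i ,$$
where the sum runs over edges. If some $y_i\ne0$, the forest of such edges has a leaf other than $c$. The coefficient of that leaf contradicts (U1). So all $y_i=0$ and $De_c=0$, a contradiction. ∎

The minimal counterexample of Section 5 therefore does not exist. This proves Theorems A and B.

## 8. Proof of Theorem C

Over $S^4=Sp(2)/(Sp(1)\times Sp(1))$, let $V,V'$ be the two tautological complex bundles of rank two. Their sum is trivial. Let $L$ be the Hopf bundle over $S^2$, and put $x=c_1(L)$ and $y=c_2(V)$.

Let $C$ be the fibre product over $S^2\times S^4$ of the sphere bundles $S(V\oplus L)$ and $S(V'\oplus\mathbb C)$. Then
$$C=\big(SU(2)\times Sp(2)\times S^5\times S^5\big)\big/\big(U(1)\times Sp(1)^2\big).$$
Writing $S^5=U(3)/U(2)$ shows that $C$ is a simply connected biquotient of dimension $16$. Its tangent bundle is stably $V\oplus V'\oplus L$, so its total Pontryagin class is $1$.

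The minimal model of $C$ is $\Lambda(x,y,u_3,u_5,u_7,v_5)$, with
$$du_3=x^2,\qquad du_5=xy,\qquad du_7=y^2,\qquad dv_5=0 .$$
Define a derivation of degree $-2$ by $Dy=x$, $Du_5=u_3$, $Du_7=2u_5$, and zero on the other generators. It commutes with $d$.

Let $\omega$ generate $H^2(T^2)$. By [BK, Lemma 9.3], there is a self-homotopy equivalence of $C\times T^2$ over $T^2$ acting on $H^*(C)$ by $z\mapsto z+m(Dz)\,\omega$, for some $m>0$. It preserves the rational Pontryagin classes. By [BK, Lemma A.1], some positive power of it is therefore homotopic to a diffeomorphism $F$. Thus $F^*y=y+m'x\omega$ with $m'\ne0$.

Let $\eta$ be the rank three bundle over $C$ associated with the adjoint representation of the $Sp(1)$ that defines $V$. It has $p_1(\eta)=-4y$. Its total space has a complete metric with $\sec\ge0$ by O'Neill's formula. So does the total space of $\xi=F^*(\eta\times T^2)$, and
$$p_1(\xi)=-4(y+m'x\omega)\notin H^*(C)\otimes1 .$$
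This persists under finite covers of $T^2$ and under adding trivial bundles. ∎
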